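\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Mct}{\mathcal{M}^{ct}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ul}{\underline}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that the fiber product of the Torelli map with
$\A_{g_1}\times\dots\times\A_{g_k}\to\A_g$ is reduced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Drakengren's theorem that
$\Mct_g\times_{\A_g}(\A_{g_1}\times\dots\times\A_{g_k})$ is reduced, and we
recover its monomial local equations. No series expansion of the period matrix
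is used. Dividing a normalized differential by the smoothing parameters along a
chain of rational components gives a differential with a single double pole. The
theorem follows because such a differential cannot be exact on a curve of
positive genus.
\end{abstract}

\section{Introduction}

\subsection{Decomposable abelian varieties and the Torelli map}

We work over $\C$ and take $g\geq 2$. Let
$\A_g=[\mathrm{Sp}(2g,\Z)\backslash\HH_g]$ be the moduli stack of
\textit{principally polarized abelian varieties} of dimension $g$, where $\HH_g$
is the Siegel upper half-space. Let $\Mct_g$ be the moduli stack of stable genus
$g$ curves $C$ of \textit{compact type}, meaning that the dual graph $\Gamma_C$
is a tree. Fix a decomposition $g=g_1+\dots+g_k$ into positive integers. Taking
Jacobians and taking products define the \textit{Torelli map} and the
\textit{product map}
$$t\colon \Mct_g\to\A_g,\qquad
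\pi\colon \A_{g_1}\times\dots\times\A_{g_k}\to\A_g .$$
This paper concerns the scheme structure of their fiber product
$$Y=\Mct_g\times_{\A_g}(\A_{g_1}\times\dots\times\A_{g_k}).$$

\subsection{Product classes and reducedness}

Local equations for $Y$ are the input for computing
$t^*[\A_{g_1}\times\dots\times\A_{g_k}]$ by excess intersection theory. Canning,
Oprea and Pandharipande treat $\A_1\times\A_{g-1}$ in \cite{COP}. They show that
$Y$ is reduced in this case by relating it to stable maps to a moving elliptic
curve \cite[Theorem 22]{COP}. The general case is due to Drakengren
\cite[Theorem 1.1]{Dr}.

\begin{theorem}[Drakengren]\label{mainthm}
For every decomposition $g=g_1+\dots+g_k$, the stack $Y$ is reduced.
\end{theorem}

In \cite{Dr} and \cite{CDF}, this result is used to show that the Torelli
pullbacks of product classes are tautological, and to compute them. Our purpose
is to give a simpler proof of Theorem \ref{mainthm} and of its refinement,
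Theorem \ref{refinedthm} below.

\subsection{The local structure of the fiber product}\label{fibprod}

A point $y\in Y(\C)$ consists of a curve $[C]\in\Mct_g$, principally polarized
abelian varieties $[X_l]\in\A_{g_l}$, and an isomorphism
$\iota\colon J(C)\to X_1\times\dots\times X_k$ respecting the polarizations. We
write $C_v$ for the component of $C$ at a vertex $v$ of $\Gamma_C$, $g(v)$ for
its genus, and $q_e$ for the node at an edge $e$.

The Jacobian $J(C)$ is the product of the $J(C_v)$ with $g(v)>0$. These factors
are indecomposable, since their theta divisors are irreducible. The
indecomposable factors of a principally polarized abelian variety are uniquely
determined as abelian subvarieties \cite[Corollary 3.23]{CG}. Hence each vertex
$v$ of positive genus has a \textit{color} $\sigma(v)\in\{1,\dots,k\}$, such that
$\iota$ identifies $\prod_{\sigma(v)=l}J(C_v)$ with $X_l$.

\begin{definition}[\cite{Dr}]
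A path in the tree $\Gamma_C$ is \textit{critical} if it joins two vertices of
positive genus and different colors, and all its interior vertices have genus
$0$. Let $P_\sigma$ be the set of critical paths.
\end{definition}

\begin{theorem}[{Drakengren \cite[Theorem 1.3]{Dr}}]\label{refinedthm}
Let $(\ul{x},\ul{s})$ be local coordinates on $\Mct_g$ centered at $[C]$, where
$\ul{s}=(s_e)_{e\in E(\Gamma_C)}$ and $s_e$ is a smoothing parameter for $q_e$ as
in Section \ref{loccoord}. Then the complete local ring of $Y$ at $y$ is
$$\widehat{\mathcal{O}}_{Y,y}=
\frac{\C[[\ul{x},\ul{s}]]}{(\prod_{e\in\gamma}s_e)_{\gamma\in P_\sigma}},$$
and this ring is reduced.
\end{theorem}

\subsection{Method of proof and earlier work}

As in \cite{Dr}, we cut out $Y$ by off-diagonal blocks of the period matrix and
deduce Theorem \ref{refinedthm} from two properties of these blocks. The block
between two components is divisible by the product of the $s_e$ along the path
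joining them. For a critical path, some entry of the quotient is a unit. These
properties are the content of \cite[Lemma 2.8]{Dr}, and they carry the
difficulty of the theorem. We reprove them as Lemma \ref{periods}.

The proof in \cite{Dr} rests on the work of Hu and Norton \cite{HN}, who
construct differentials on plumbed curves as convergent series of iterated
integrals of Cauchy kernels. It sharpens their error terms and evaluates the
leading coefficient with the fundamental bidifferential. Expansions of this kind
for one node are classical \cite{Fay}. J.~Chen observes in \cite[\S 3.1]{Chen}
that divisibility already follows from the vanishing of the block on boundary
divisors; see also \cite[\S 13]{SB} for elliptic tails. The leading coefficients
in \cite[\S\S 3.2--3.3]{Chen} are again obtained from a series, indexed by walks
in the dual graph.

We apply the same vanishing argument to the differentials themselves, on the
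total space of the family. At a node, it then shows that the divided
differential acquires a double pole. This pole passes along any chain of
rational components and forces a nonzero period at the end of the chain. Thus we
need no series, kernels or error estimates, and no period has to be evaluated.
Rescaling a differential separately on each component is an idea from limit
linear series \cite{EH}. The local identity \eqref{node} is an instance of the
rule for twisted differentials that the orders on the two branches of a node sum
to $-2$; see \cite{BCGGM}.

\section{Reducedness of the fiber product}

Fix $y\in Y(\C)$, with curve $C$ and coloring $\sigma$. Sections \ref{loccoord}
and \ref{normdiff} recall standard facts about deformations of $C$ and their
period matrices. The argument itself is in Section \ref{loceq}.

\subsection{Local coordinates}\label{loccoord}

Let $f\colon\CC\to U$ be the Kuranishi family of $C=\CC_0$, so that $U\to\Mct_g$
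is an \'etale analytic chart. We shrink $U$ around $0$ whenever necessary. The
family has the following standard description; see \cite[\S 1]{DM} and
\cite[Chapters X, XI]{ACG}.

\begin{itemize}
\item The base $U$ is a polydisc with coordinates $(\ul{x},\ul{s})$. The map $f$
is a submersion at the smooth points of $C$. Near $q_e$, the space $\CC$ is the
hypersurface
$$zz'=s_e$$
in $\C^2\times U$. Thus $\CC$ is a manifold, and
$z,z',\ul{x},(s_{e'})_{e'\neq e}$ are coordinates at $q_e$. Any coordinates
$(\ul{x},\ul{s})$ with this property may be used, for example the plumbing
coordinates of \cite{Dr}.

\item Over $\{s_e=0\}$, the separating node $q_e$ persists and divides the
family into two families of curves. We call them the \textit{sides} of $e$. Their
central fibers correspond to the two connected components of
$\Gamma_C\setminus e$. Near $q_e$, the sides are $\{z=0\}$ and $\{z'=0\}$. Any
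other point of $C$ lies on just one side, which near that point is
$\{s_e=0\}\subset\CC$.

\item The relative dualizing sheaf $\omega_f$ is a line bundle, generated near
$q_e$ by $dz/z=-dz'/z'$. The sheaf $f_*\omega_f$ is a vector bundle of rank $g$
with fibers $H^0(\omega_{\CC_u})$ for $u\in U$. As $\CC_u$ has compact type,
$H^0(\omega_{\CC_u})$ is the direct sum of the spaces of holomorphic
differentials on the components of $\CC_u$.
\end{itemize}

For vertices $v,w$ of $\Gamma_C$, let $[v,w]$ be the path joining them, and put
$$s_{v,w}=\prod_{e\in[v,w]}s_e,\qquad s_{v,v}=1.$$
We denote by $C_v^\circ$ the complement in $C_v$ of the nodes of $C$.

\subsection{Normalized differentials}\label{normdiff}

On each $C_v^\circ$, choose loops $\{A_i,B_i\}_{i\in N_v}$ forming a symplectic
basis of $H_1(C_v,\Z)$. We take the index sets $N_v$ to partition
$\{1,\dots,g\}$, with the vertices of color $1$ listed first, then those of color
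$2$, and so on. Since $f$ is a submersion along the loops, they deform to the
nearby fibers, where they form a symplectic basis of $H_1(\CC_u,\Z)$. If a
section of $\omega_f$ is holomorphic near a loop, its integral over that loop is
holomorphic in $u$.

The $A$-periods give an isomorphism $H^0(\omega_{\CC_u})\to\C^g$ for $u=0$, hence
for all $u\in U$. So there are unique sections $\Omega_1,\dots,\Omega_g$ of
$\omega_f$ with $\int_{A_j}\Omega_i=\delta_{i,j}$ on every fiber. The period
matrix
$$\Pi\colon U\to\HH_g,\qquad \Pi_{i,j}=\int_{B_j}\Omega_i,$$
lifts $t$, and the inclusion of block diagonal matrices
$\prod_l\HH_{g_l}\subset\HH_g$ lifts $\pi$.

The charts $U$, $\HH_g$ and $\prod_l\HH_{g_l}$ are \'etale over the corresponding
stacks. Therefore their fiber product, the analytic subspace
$\Pi^{-1}(\prod_l\HH_{g_l})\subset U$, is \'etale over $Y$. By our ordering of
the loops, it contains $0$, and $0$ maps to $y$. Consequently,
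\begin{equation}\label{ideal}
\widehat{\mathcal{O}}_{Y,y}=\C[[\ul{x},\ul{s}]]/I,\qquad
I=\big(\Pi_{i,j}\ \big|\ i\in N_v,\ j\in N_{v'},\ \sigma(v)\neq\sigma(v')\big).
\end{equation}

\subsection{Local equations}\label{loceq}

We determine $I$ by means of two lemmas. The first follows a normalized
differential across a node.

\begin{lemma}\label{crossing}
Fix a vertex $v$ of positive genus and an index $i\in N_v$.
\begin{itemize}
\item[(a)] For each vertex $w$, the quotient $\Omega_i/s_{v,w}$ is a holomorphic
section of $\omega_f$ near $C_w^\circ$. Let $\eta_w$ denote its restriction to
$C_w^\circ$.
\item[(b)] Let $e$ be an edge with ends $w,w'$, where $w$ is the end closer to
$v$. Then $\eta_w$ extends to a holomorphic differential at $q_e\in C_w$. If it
does not vanish there, then $\eta_{w'}$ has a pole of order exactly $2$ at
$q_e\in C_{w'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call the side of an edge $e$ which does not contain $C_v$ its \textit{far side}.
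We claim that $\Omega_i$ vanishes on the far side of every edge $e$. For
$u\in\{s_e=0\}$, consider the element of $H^0(\omega_{\CC_u})$ which equals
$\Omega_i$ on the far side and $0$ on the other side. All its $A$-periods vanish,
because $A_i$ lies on the other side. So this element is zero, which proves the
claim.

The curve $C_w$ lies on the far side of each edge $e'\in[v,w]$. Near a point of
$C_w^\circ$, the section $\Omega_i$ therefore vanishes on each of the coordinate
hyperplanes $\{s_{e'}=0\}$ with $e'\in[v,w]$. Hence it is divisible by
$s_{v,w}$, which is (a).

For (b), name the coordinates at $q_e$ so that $C_w$ is the $z$-axis and
$C_{w'}$ is the $z'$-axis. Near $q_e$, the section $\Omega_i$ again vanishes on
$\{s_{e'}=0\}$ for $e'\in[v,w]$. It also vanishes on $\{z=0\}$, the far side of
$e$. These are distinct coordinate hyperplanes, so
$\Omega_i=s_{v,w}\,z\,h\cdot dz/z$ for a holomorphic function $h$. Since
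$s_{v,w'}=s_{v,w}\,zz'$ and $dz/z=-dz'/z'$, we get
\begin{equation}\label{node}
\frac{\Omega_i}{s_{v,w}}=h\,dz,\qquad
\frac{\Omega_i}{s_{v,w'}}=-h\,\frac{dz'}{(z')^2}.
\end{equation}
Restrict the first formula to the $z$-axis and the second to the $z'$-axis. We
see that $\eta_w$ is holomorphic at $q_e$, and that it is nonzero there exactly
when $h(q_e)\neq0$. In that case $\eta_{w'}$ has a pole of order $2$.
\end{proof}

\begin{lemma}\label{periods}
Let $v\neq v'$ be vertices of positive genus. Then $\Pi_{i,j}/s_{v,v'}$ is
holomorphic near $0\in U$ for all $i\in N_v$ and $j\in N_{v'}$. If all interior
vertices of $[v,v']$ have genus $0$, then at least one of these quotients is
nonzero at $0$.
\end{lemma}

\begin{proof}
Let $i\in N_v$ and $j\in N_{v'}$. By Lemma \ref{crossing}(a), the section
$\Omega_i/s_{v,v'}$ is holomorphic near $A_j$ and $B_j$. Its integrals over these
loops are $0$ and $\Pi_{i,j}/s_{v,v'}$. So the latter function is holomorphic,
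and evaluating both integrals at $0\in U$ gives
\begin{equation}\label{values}
\int_{A_j}\eta_{v'}=0,\qquad
\int_{B_j}\eta_{v'}=\frac{\Pi_{i,j}}{s_{v,v'}}(0).
\end{equation}

Now let $v=w_0,w_1,\dots,w_r=v'$ be the vertices of $[v,v']$, and assume that
$g(w_m)=0$ for $0<m<r$. Let $p_m$ be the node joining $C_{w_{m-1}}$ to $C_{w_m}$.
The restrictions $\Omega_i|_{C_v}$ for $i\in N_v$ form a basis of
$H^0(\omega_{C_v})$, which has no base points since $g(v)>0$. We may therefore
fix $i\in N_v$ so that $\eta_v=\Omega_i|_{C_v}$ does not vanish at $p_1$.

For $m\geq1$, every node on $C_{w_m}$ other than $p_m$ leads away from $v$. By
Lemma \ref{crossing}(b), the differential $\eta_{w_m}$ is thus holomorphic on
$C_{w_m}\setminus\{p_m\}$. We show by induction that it has a pole of order
exactly $2$ at $p_m$. For $m=1$, this is Lemma \ref{crossing}(b). Suppose that it
holds for some $m<r$. The divisor of $\eta_{w_m}$ on $C_{w_m}\cong\pr^1$ has
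degree $-2$, so $\eta_{w_m}$ has no zeros. In particular it does not vanish at
$p_{m+1}$, and Lemma \ref{crossing}(b) gives the statement for $m+1$.

Hence $\eta_{v'}$ has a single pole, of order $2$. Its residue is zero by the
residue theorem, and its $A$-periods are zero by \eqref{values}. If its
$B$-periods were also zero, then $\eta_{v'}=d\varphi$ for a meromorphic function
$\varphi$ with a single simple pole. Such a function is an isomorphism
$C_{v'}\to\pr^1$, contradicting $g(v')>0$. So some $B$-period in \eqref{values}
is nonzero.
\end{proof}

\subsubsection{Proof of Theorems \ref{mainthm} and \ref{refinedthm}}

\begin{proof}
Let $M\subset\C[[\ul{x},\ul{s}]]$ be the ideal generated by the monomials
$s_{v,v'}$ with $[v,v']\in P_\sigma$. We compare it with the ideal $I$ of
\eqref{ideal}.

If $[v,v']$ is critical, then by Lemma \ref{periods} some generator of $I$ is a
unit times $s_{v,v'}$. Thus $M\subset I$. Conversely, by the same lemma each
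generator of $I$ is divisible by some $s_{v,v'}$ with $\sigma(v)\neq\sigma(v')$.
Among the vertices of positive genus on $[v,v']$, two consecutive ones have
different colors, and the subpath between them is critical. Thus $s_{v,v'}\in M$,
and $I\subset M$.

Since $M$ is generated by square-free monomials, it is radical. Explicitly, it is
the intersection of the prime ideals $(s_e)_{e\in S}$, where $S$ runs over the
sets of edges meeting every critical path. This proves Theorem \ref{refinedthm}.
The stack $Y$ is of finite type over $\C$, and its complete local ring at every
$\C$-point is reduced, so Theorem \ref{mainthm} follows.
\end{proof}

\end{document}
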